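\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\ev}{\mathit{ev}}

\title{A short proof of the logical characterization\\
of behavioural pseudometrics for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A behavioural pseudometric measures how far two states of a system are from being
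bisimilar. Chen, Clerc and Panangaden constructed two such pseudometrics for diffusions,
one from the Markov kernels and one from the laws of the trajectories. They proved that
each is a least fixpoint of an optimal transport functional and is characterized by a
real-valued logic. We derive these results from one short lemma, which inserts a formula
between the two continuous potentials of Kantorovich duality. The proof needs no minimax
theorem, no convergence or stability result for transport costs, and no continuity of the
iterated pseudometrics. It also covers the undiscounted case.
\end{abstract}

\section{Introduction}

Probabilistic bisimulation~\cite{LS} identifies states that behave in exactly the same
way. An arbitrarily small change in the transition probabilities can destroy it, so it is
often replaced by a pseudometric. In discrete time, such a pseudometric can be obtained
from a real-valued logic, as in the work of Desharnais et al.~\cite{DGJP}, or from
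optimal transport. Van Breugel and Worrell~\cite{vBW} linked the two descriptions using
the lattice version of the Stone--Weierstrass theorem.

Chen, Clerc and Panangaden~\cite{CCP1} carried this programme over to diffusions, which
have no next step. They define a functional $\cF$ from the Markov kernels and a functional
$\cG$ from the laws of the trajectories. Their main result says that, for each functional:
\begin{enumerate}
\item the iterates of the functional, started from the distance between observations,
increase to its least fixpoint above that distance;
\item this fixpoint equals the pseudometric defined by a real-valued logic.
\end{enumerate}

Their proof has several stages. Stability of optimal transport and a discount factor $c<1$
show that the iterates are continuous. Compactness of the set of couplings and Sion's
minimax theorem show that their limit is a fixpoint. An induction on formulas bounds the
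logical pseudometric by this limit. For the converse, the logical pseudometric is
approximated by continuous ones, the transport costs are shown to converge, and an optimal
potential for each approximation is in turn approximated by formulas. The later
papers~\cite{CCP2,CCP3} follow the same plan. For Markov decision processes on analytic
spaces, Luckhardt, Beohar and Kupke~\cite{LBK} likewise use Sion's theorem for the
fixpoint and Stone--Weierstrass for the logic.

We give a shorter proof of both statements for both functionals
(Theorems~\ref{thm:F} and~\ref{thm:G}). The obstacle is that the logical pseudometric is a
priori only lower semi-continuous. A function that is nonexpansive for such a pseudometric
can be discontinuous, and then Stone--Weierstrass does not apply to it. However,
Kantorovich duality also has a form with \emph{two} potentials, and these can be taken
continuous for any lower semi-continuous cost. We do not approximate either potential. It
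is enough to fit a formula \emph{between} them, and one finite subcover does this. It
follows that each functional sends the logical pseudometric of depth $n$ to that of depth
$n+1$. For finite $n$ this identifies the iterates, and for $n=\infty$ it is the fixpoint
equation.

The ingredients are classical, and our contribution is the way they are combined. The
maximum of minima in Lemma~\ref{lem:main} is the device behind the lattice
Stone--Weierstrass theorem~\cite{Stone}, and its use for logics goes back to~\cite{vBW}.
Matching iterates with modal depth is familiar in discrete time; see for
instance~\cite{WSPK}. Ferns, Panangaden and Precup~\cite{FPP} used lower semi-continuous
pseudometrics to construct fixpoints. Duality for distances that are suprema of continuous
pseudometrics also appears in analysis on extended metric spaces~\cite{Savare}.

\paragraph*{Organization of the paper:}
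Section~\ref{sec:background} states the textbook facts that we use, and
Section~\ref{sec:lemma} proves the lemma. Section~\ref{sec:processes} describes the
processes. Sections~\ref{sec:kernels} and~\ref{sec:trajectories} treat $\cF$ and $\cG$
respectively. Appendix~\ref{app} recovers the continuity of the iterates, which the main
proof does not use.

\section{Mathematical background}
\label{sec:background}

All measures are Borel probability measures on Polish spaces, and we write $\mu(f)$ for
$\int f\,\dee\mu$. Every such measure is \emph{tight}: there are compact sets of measure
arbitrarily close to~$1$ \cite[Theorem~1.3]{Billingsley}. Recall also that a supremum of
lower semi-continuous functions is lower semi-continuous.

\subsection{Optimal transport}

Let $X$ be Polish and let $m:X\times X\to[0,1]$ be lower semi-continuous. The transport
cost between measures $\mu$ and $\nu$ on $X$ is
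\[ W(m)(\mu,\nu)=\inf_{\gamma}\int m\,\dee\gamma, \]
where $\gamma$ ranges over the \emph{couplings} of $\mu$ and $\nu$, that is, the measures
on $X\times X$ with these marginals. It is monotone in $m$. We need one result from
transport theory, the first part of the duality theorem on which~\cite{CCP1} also relies.

\begin{theorem}[{Kantorovich duality, \cite[Theorem~5.10(i)]{Villani}}]
\label{thm:duality}
The cost $W(m)(\mu,\nu)$ is the supremum of $\mu(\varphi)-\nu(\psi)$ over all pairs of
bounded continuous functions $\varphi,\psi:X\to\mathbb{R}$ such that
$\varphi(x)-\psi(y)\le m(x,y)$ for all $x,y\in X$.
\end{theorem}

We call such $\varphi,\psi$ a pair of \emph{potentials}.

\subsection{Connectives}

For $f:X\to[0,1]$ and $q\in\QQ\cap[0,1]$, put $f\ominus q=\max\{0,f-q\}$ and
$f\oplus q=\min\{1,f+q\}$. The \emph{connectives} are these operations, the binary
operations $\min$ and $\max$, and the negation $1-f$.

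\begin{remark}
\label{rem:connectives}
For fixed $x,y$ and $r$, each connective preserves the property $|f(x)-f(y)|\le r$. Hence
closing a set of functions under some of the connectives does not change
$\sup_f|f(x)-f(y)|$.
\end{remark}

\section{Interpolating between the potentials}
\label{sec:lemma}

\begin{lemma}
\label{lem:main}
Let $X$ be Polish and let $L$ be a nonempty set of continuous functions $X\to[0,1]$ that
is closed under $\min$, $\max$, $\ominus q$ and $\oplus q$. Suppose that
$m(x,y)=\sup_{f\in L}(f(x)-f(y))$ is a pseudometric. Then for all measures $\mu,\nu$
on $X$,
\[ W(m)(\mu,\nu)=\sup_{f\in L}|\mu(f)-\nu(f)|. \]
\end{lemma}

\begin{proof}
Write $\alpha$ for the right-hand side. Integrating $|f(x)-f(y)|\le m(x,y)$ against any
coupling gives $\alpha\le W(m)(\mu,\nu)$.

Conversely, $m$ is lower semi-continuous, so by Theorem~\ref{thm:duality} it suffices to
show that $\mu(\varphi)-\nu(\psi)\le\alpha$ for every pair of potentials. Since $m\le1$,
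we have $\varphi\le1+\inf\psi$. Subtract $\inf\psi$ from both potentials, then lower
$\varphi$ and raise $\psi$ by an arbitrarily small constant. We may thus assume that
\[ \varphi<1,\qquad \psi>0,\qquad \varphi(x)-\psi(y)<m(x,y)\quad\text{for all }x,y. \]

For each pair $(x,y)$ there is $f\in L$ with
\begin{equation}
\label{eq:pair}
f(x)>\varphi(x)\quad\text{and}\quad f(y)<\psi(y).
\end{equation}
Indeed, choose $g\in L$ with $g(x)-g(y)>\varphi(x)-\psi(y)$, and a rational $r$ with
$\varphi(x)-g(x)<r<\psi(y)-g(y)$. Then $g+r$ satisfies~\eqref{eq:pair}. So does its
truncation to $[0,1]$, because $\varphi<1$ and $\psi>0$. This truncation is $g\oplus q$ or
$g\ominus q$ with $q=\min\{1,|r|\}$, so it lies in $L$.

Given $0<\epsilon<1$, choose a compact set $K$ with
$\mu(X\setminus K)+\nu(X\setminus K)\le\epsilon$. For fixed $f$,
condition~\eqref{eq:pair} is open in $(x,y)$. Hence some finite set $F\subseteq L$
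contains a solution of~\eqref{eq:pair} for every $(x,y)\in K\times K$. Define
\[ h=\max_{x\in K}\,\min_{f\in F_x}f,
\qquad\text{where } F_x=\{f\in F \mid f(x)>\varphi(x)\}. \]
The sets $F_x$ are nonempty and only finitely many of them are distinct, so $h\in L$. Let
$y\in K$. The term $x=y$ shows that $h(y)>\varphi(y)$. Every $F_x$ contains some $f$ with
$f(y)<\psi(y)$, so $h(y)<\psi(y)$. Thus $\varphi-h$ and $h-\psi$ are negative on $K$, and
they are at most $1$ everywhere. Therefore
\[ \mu(\varphi)-\nu(\psi)\le\mu(h)-\nu(h)+\epsilon\le\alpha+\epsilon. \qedhere \]
\end{proof}

\section{The processes: diffusions with observables}
\label{sec:processes}

Let $E$ be a Polish space and let $\Omega$ be the space of continuous trajectories
$\omega:[0,\infty)\to E$ with the compact-open topology. The evaluations
$\omega\mapsto\omega(t)$ are continuous. The space $\Omega$ is Polish, as a closed
subspace of the product of the Polish spaces $C([0,k],E)$, $k\in\NN$
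\cite[Theorem~4.19]{Kechris}.

We are given a continuous \emph{observable} $\obs:E\to[0,1]$ and measures
$(\PP^x)_{x\in E}$ on $\Omega$ such that:
\begin{itemize}
\item[(D1)] $\omega(0)=x$ for $\PP^x$-almost every $\omega$;
\item[(D2)] $x\mapsto\PP^x(g)$ is continuous for every bounded continuous $g$ on $\Omega$.
\end{itemize}
A \emph{diffusion} in the sense of~\cite{CCP1} is a mass-preserving Feller--Dynkin process
on a locally compact Polish space, with continuous trajectories, that satisfies (D2). All
such diffusions are therefore covered.

Let $P_t(x)$ be the law of $\omega(t)$ under $\PP^x$. For bounded continuous $f$ on $E$,
write $\hat P_tf(x)=\int f\,\dee P_t(x)$. From (D1), (D2) and dominated convergence we get:
\begin{itemize}
\item[(K)] $\hat P_0f=f$, and $\hat P_tf(x)$ is continuous in $x$ and in $t$ separately.
\end{itemize}

We fix a discount factor $0<c\le1$ and leave it out of the notation. We write $\cP$ for
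the set of lower semi-continuous pseudometrics $E\times E\to[0,1]$, ordered pointwise, and
we use the convention $\infty+1=\infty$.

\section{The pseudometric based on Markov kernels}
\label{sec:kernels}

\subsection{The functional}

For $m\in\cP$, define
\[ \cF(m)(x,y)=\sup_{t\ge0}\,c^t\,W(m)(P_t(x),P_t(y)). \]
This functional is monotone. Put
\[ \delta_0(x,y)=|\obs(x)-\obs(y)|,\qquad \delta_{n+1}=\cF(\delta_n),\qquad
\overline\delta=\sup_{n\in\NN}\delta_n. \]
Theorem~\ref{thm:F} shows in particular that each $\delta_n$ lies in $\cP$, so that this
recursion makes sense.

\subsection{The real-valued logic}

The logic $\Lambda$ of~\cite{CCP1} is given by
\[ f::=q \mid \obs \mid \min\{f_1,f_2\} \mid 1-f \mid f\ominus q \mid \langle t\rangle f
\qquad (q\in\QQ\cap[0,1],\ t\in\QQ_{\ge0}). \]
We identify a formula with the function $E\to[0,1]$ that it denotes. Constants and
connectives are read pointwise, and $\langle t\rangle f=c^t\hat P_tf$. By (K) and
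induction, all formulas are continuous.

For $n\in\NN\cup\{\infty\}$, let $\Lambda_n$ be the set of formulas with at most $n$
nested modalities $\langle t\rangle$, and let
\[ \lambda_n(x,y)=\sup_{f\in\Lambda_n}|f(x)-f(y)|. \]
Each $\lambda_n$ lies in $\cP$, being a supremum of continuous pseudometrics. The logical
pseudometric is $\lambda=\lambda_\infty=\sup_{n\in\NN}\lambda_n$.

\subsection{Comparing the functional and the logic}

\begin{proposition}
\label{prop:F}
For every $n\in\NN\cup\{\infty\}$, we have $\cF(\lambda_n)=\lambda_{n+1}$.
\end{proposition}

\begin{proof}
The set $\Lambda_n$ is closed under negation, so the absolute value in the definition of
$\lambda_n$ can be dropped. It is also closed under
$\max\{f_1,f_2\}=1-\min\{1-f_1,1-f_2\}$ and $f\oplus q=1-((1-f)\ominus q)$.
Lemma~\ref{lem:main} with $L=\Lambda_n$, followed by continuity in $t$, gives
\[ \cF(\lambda_n)(x,y)
=\sup_{f\in\Lambda_n}\,\sup_{t\ge0}\,c^t\,|\hat P_tf(x)-\hat P_tf(y)|
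=\sup_{f\in\Lambda_n,\ t\in\QQ_{\ge0}}|(\langle t\rangle f)(x)-(\langle t\rangle f)(y)|. \]
These functions $\langle t\rangle f$ include $q=\langle0\rangle q$ and
$\obs=\langle0\rangle\obs$, so they generate $\Lambda_{n+1}$ under the connectives. By
Remark~\ref{rem:connectives}, the last supremum is $\lambda_{n+1}(x,y)$.
\end{proof}

\begin{theorem}
\label{thm:F}
We have $\delta_n=\lambda_n$ for all $n\in\NN$, and $\overline\delta=\lambda$. This
pseudometric is the least fixpoint of $\cF$ in $\cP$ above $\delta_0$.
\end{theorem}

\begin{proof}
Remark~\ref{rem:connectives} gives $\delta_0=\lambda_0$. Proposition~\ref{prop:F} then
gives $\delta_n=\lambda_n$ by induction, and so $\overline\delta=\lambda$. The case
$n=\infty$ of the proposition says that $\cF(\lambda)=\lambda$. Finally, if $m\in\cP$ is a
fixpoint with $m\ge\delta_0$, then monotonicity gives $m\ge\delta_n$ for all $n$, and so
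$m\ge\overline\delta$.
\end{proof}

\section{The pseudometric based on trajectories}
\label{sec:trajectories}

\subsection{The functional}

For $m\in\cP$, define
\[ U(m)(\omega,\omega')=\sup_{t\ge0}\,c^t\,m(\omega(t),\omega'(t)),\qquad
\cG(m)(x,y)=W(U(m))(\PP^x,\PP^y). \]
Here $U(m)$ is a lower semi-continuous pseudometric on $\Omega$, being a supremum of such
pseudometrics. The functional $\cG$ is monotone. Put $d_0=\delta_0$, $d_{n+1}=\cG(d_n)$
and $\overline d=\sup_{n\in\NN}d_n$. Theorem~\ref{thm:G} shows that the iterates stay
in $\cP$.

\subsection{The real-valued logic}

The second logic of~\cite{CCP1} has state formulas and trajectory formulas:
\begin{align*}
f\in\cL_\sigma &::= q \mid \obs \mid 1-f \mid \textstyle\int g,\\
g\in\cL_\tau &::= f\circ\ev_t \mid \min\{g_1,g_2\} \mid \max\{g_1,g_2\}
\mid g\ominus q \mid g\oplus q,
\end{align*}
with $q\in\QQ\cap[0,1]$ and $t\in\QQ_{\ge0}$. They denote functions on $E$ and on $\Omega$
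respectively, where
\[ \bigl({\textstyle\int}g\bigr)(x)=\PP^x(g),\qquad
(f\circ\ev_t)(\omega)=c^tf(\omega(t)). \]
By (D2) and induction, all formulas are continuous.

For $n\in\NN\cup\{\infty\}$, let $\cL_{\sigma,n}$ and $\cL_{\tau,n}$ be the sets of
formulas with at most $n$ nested integrals, and let
\[ \ell_n(x,y)=\sup_{f\in\cL_{\sigma,n}}|f(x)-f(y)|. \]
Again $\ell_n\in\cP$, and the logical pseudometric is
$\ell=\ell_\infty=\sup_{n\in\NN}\ell_n$.

\subsection{Comparing the functional and the logic}

\begin{proposition}
\label{prop:G}
For every $n\in\NN\cup\{\infty\}$, we have $\cG(\ell_n)=\ell_{n+1}$.
\end{proposition}

\begin{proof}
We have
\[ U(\ell_n)(\omega,\omega')
=\sup_{f\in\cL_{\sigma,n},\ t\in\QQ_{\ge0}}c^t\bigl(f(\omega(t))-f(\omega'(t))\bigr)
=\sup_{g\in\cL_{\tau,n}}\bigl(g(\omega)-g(\omega')\bigr). \]
The first equality holds because $\cL_{\sigma,n}$ is closed under negation and the
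expression is continuous in~$t$. For the second, the functions $g=f\circ\ev_t$ generate
$\cL_{\tau,n}$, and the bound $|g(\omega)-g(\omega')|\le U(\ell_n)(\omega,\omega')$ passes
from them to all of $\cL_{\tau,n}$ by Remark~\ref{rem:connectives}.
Lemma~\ref{lem:main} with $X=\Omega$ and $L=\cL_{\tau,n}$ now gives
\[ \cG(\ell_n)(x,y)=\sup_{g\in\cL_{\tau,n}}|\PP^x(g)-\PP^y(g)|. \]
The functions $\int g$ with $g\in\cL_{\tau,n}$ include $q=\int(q\circ\ev_0)$ and
$\obs=\int(\obs\circ\ev_0)$, so they generate $\cL_{\sigma,n+1}$ under negation. Hence the
last supremum is $\ell_{n+1}(x,y)$.
\end{proof}

\begin{theorem}
\label{thm:G}
We have $d_n=\ell_n$ for all $n\in\NN$, and $\overline d=\ell$. This pseudometric is the
least fixpoint of $\cG$ in $\cP$ above $d_0$.
\end{theorem}

\begin{proof}
Since $d_0=\ell_0$, Proposition~\ref{prop:G} gives $d_n=\ell_n$, and so
$\overline d=\ell$. The case $n=\infty$ says that $\cG(\ell)=\ell$. By monotonicity, any
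fixpoint above $d_0$ is above every $d_n$.
\end{proof}

\begin{corollary}
\label{cor:order}
We have $\delta_n\le d_n$ for all $n\in\NN$, and so $\overline\delta\le\overline d$.
Moreover, $\overline d$ is a fixpoint of $\cF$.
\end{corollary}

\begin{proof}
Both claims follow from monotonicity and the inequalities $m\le\cF(m)\le\cG(m)$ for
$m\in\cP$. For the first inequality, take $t=0$. For the second, evaluation at time $t$
turns a coupling of $\PP^x$ and $\PP^y$ into a coupling of $P_t(x)$ and $P_t(y)$, and
$c^tm(\omega(t),\omega'(t))\le U(m)(\omega,\omega')$.
\end{proof}

\section{Conclusion}

The fixpoint theorems and the logical characterizations of~\cite{CCP1} come down to the
identities $\cF(\lambda_n)=\lambda_{n+1}$ and $\cG(\ell_n)=\ell_{n+1}$. These are
Lemma~\ref{lem:main} applied to the state space and to the space of trajectories. The
argument allows $c=1$, whereas~\cite{CCP1} assumes $c<1$, and it uses neither local
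compactness nor the Markov property. It does not address the question, raised
in~\cite{CCP1}, of whether the inequality $\overline\delta\le\overline d$ can be strict.

\appendix

\section{Continuity of the iterates}
\label{app}

The following fact is an intermediate step in~\cite{CCP1}. Nothing above depends on it.

\begin{proposition}
If $c<1$, then $\delta_n$ and $d_n$ are continuous for every $n\in\NN$.
\end{proposition}

\begin{proof}
This is clear for $n=0$. Suppose that $d_n$ is continuous. Then
$c^td_n(\omega(t),\omega'(t))$ is jointly continuous in $(t,\omega,\omega')$, so its
maximum over $t\in[0,T]$ is continuous in $(\omega,\omega')$. This maximum is within $c^T$
of $U(d_n)$, so $U(d_n)$ is continuous.

Let $x_k\to x$. By (D2), $\PP^{x_k}$ converges weakly to $\PP^x$. Skorokhod's
representation theorem \cite[Theorem~6.7]{Billingsley} then provides random trajectories
$\omega_k$ and $\omega$ on one probability space, with these laws, such that
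$\omega_k\to\omega$ almost surely. By Corollary~\ref{cor:order} and dominated convergence,
\[ \delta_{n+1}(x_k,x)\le d_{n+1}(x_k,x)
\le\mathbb{E}\bigl[U(d_n)(\omega_k,\omega)\bigr]\longrightarrow0. \]
The triangle inequality now shows that $\delta_{n+1}$ and $d_{n+1}$ are continuous on
$E\times E$.
\end{proof}

\end{document}
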